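\documentclass[final,sort&compress]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\eSS}{\epsilon_{\rm SS}}

\begin{document}

\title{Same-sign top quarks from light stops:
sharp bounds on the signal after cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The reach for a light stop in same-sign top events is usually
estimated from half of the gluino-pair rate and spin-averaged decays.
We replace this estimate by an exact tree-level decay weight, valid for
any production mechanism, stop mixing and stop--neutralino mass
difference. We prove that cuts of efficiency $\epsilon$ leave a
same-sign fraction between $\epsilon/2$ and $1-\epsilon/2$, and we find
the smallest signal compatible with a given spin-averaged simulation.
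These bounds are optimal. For QCD production we give in closed form the
differences in missing energy and lepton azimuth between same-sign and
opposite-sign events. We do not derive a higher gluino mass limit.
\end{abstract}

\maketitle

\section{Introduction}

A stop $\tilde t_1$ that lies only a little above the lightest
neutralino, as in coannihilation scenarios~\cite{Boehm}, leaves little
visible energy in its decay $\tilde t_1\to c\tilde\chi^0_1$. Kraml and
Raklev proposed to look for it in the decays
\begin{equation}
 \tilde g\to t\,\tilde t_1^*,\qquad \tilde g\to\bar t\,\tilde t_1 ,
\end{equation}
which are equally likely for a Majorana gluino~\cite{KR1,KR2}. With
leptonic top decays this gives a like-sign dilepton
signal~\cite{BGH},
\begin{equation}
 pp\to\tilde g\tilde g\to l^\pm l^\pm+2\,b\mbox{-jets}+\mbox{jets}+\met .
 \label{eq:signature}
\end{equation}
In~\cite{KR2} they found a reach of $m_{\tilde g}\sim900$~GeV for
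$30~{\rm fb}^{-1}$, which persists at small
$\Delta m=m_{\tilde t_1}-m_{\tilde\chi^0_1}$. This was confirmed
in~\cite{CFW} and extended to $1.35$~TeV for $100~{\rm fb}^{-1}$
in~\cite{Li}. CMS has since searched for the decay chain with same-sign
leptons~\cite{CMSss}, and has excluded gluinos up to about $2.15$~TeV in
the hadronic channel~\cite{CMShad}. The hadronic search does not measure
the top charges, so Eq.~(\ref{eq:signature}) remains the direct test of
the Majorana nature.

The signal in~\cite{KR2} is one half of the dilepton rate, times an
efficiency obtained with spin-averaged decays. The factor one half is
exact before cuts, but need not survive them. Berger et
al.~\cite{Berger} showed, for light gluinos decaying into bottom and
sbottom, that hard $p_T$ cuts deplete the like-sign events. Kr\"amer et
al.~\cite{KPSZ} computed the gluino spin correlations at leading order
(LO), showed that they cancel in the sum over charges, and studied their
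effect on jet-pair masses. The top quarks are moreover
polarised~\cite{HKN}. These studies concern particular production
processes and observables. To our knowledge, no general bound on the
effect of cuts has been given.

Here we determine how far the true same-sign signal can lie from its
usual estimate, for arbitrary cuts and arbitrary production. The results
are Eqs.~(\ref{eq:general}), (\ref{eq:fact}) and (\ref{eq:sim}), and
none of them can be tightened. We then evaluate the effect in QCD,
Eqs.~(\ref{eq:met}) and (\ref{eq:dphi}). This improves the signal
prediction on which the reach rests. It falls short of raising the reach
in $m_{\tilde g}$ beyond~\cite{CMShad}, which would need a simulation of
backgrounds and detector. We have run no simulation, and our numbers are
evaluations of the formulae below.

\section{Calculation and results}

\subsection{Signal distribution and cuts}

We use the narrow-width approximation and tree-level decays, with
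massless $b$, $c$ and leptons. Production is left arbitrary. Let $z$
denote the momenta of the two gluinos and of everything produced with
them. At given $z$ the spin density matrix of the gluinos, in their rest
frames, is
\begin{equation}
 R=\tfrac14\left(1+\ve B_1\!\cdot\sig\otimes1+1\otimes\ve B_2\!\cdot\sig
   +C_{ij}\,\sigma_i\otimes\sigma_j\right).
\end{equation}
For unit vectors $\ve u,\ve u'$, the number $\ve u\cdot C\ve u'$ is the
expectation value of an operator with eigenvalues $\pm1$. Hence
$\|C\|\le1$. Our bounds use no other property of the production.

For each decay, let $E$, $p$ and $\ve n$ be the energy, momentum and
direction of the top in the gluino rest frame. Let $\ve l$ be the lepton
direction in the top rest frame, reached by a pure boost. We write
$\av{\cdots}_0$ for the average over the spin-averaged sample. In it $z$
has its true distribution, gluinos and stops decay isotropically, and the
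tops are unpolarised. The vectors $\ve n$ and $\ve l$ are then
independent and isotropic.

The amplitude for $\tilde g\to t\tilde t_1^*$ is proportional to
$\bar u_t(c_RP_L+c_LP_R)u_{\tilde g}$. Up to phases, $c_R$ and $c_L$ are
the $\tilde t_R$ and $\tilde t_L$ components of $\tilde t_1$, and they
may be complex. Between two-component spinors the amplitude is
\begin{equation}
 T=h_+\frac{1+\sig\cdot\ve n}{2}+h_-\frac{1-\sig\cdot\ve n}{2},\qquad
 h_\pm\propto c_R\sqrt{E\pm p}+c_L\sqrt{E\mp p}.
\end{equation}
We normalise $|c_R|^2+|c_L|^2=1$ and $|h_+|^2+|h_-|^2=2$, and set
$\alpha=(|h_+|^2-|h_-|^2)/2$ and $\lambda+i\mu=h_+h_-^*$. Then
$\alpha^2+\lambda^2+\mu^2=1$, and
\begin{equation}
 \alpha=\frac{p\,(|c_R|^2-|c_L|^2)}{E+2m_t\,{\rm Re}\,c_Rc_L^*},\qquad
 \lambda=\frac{m_t+2E\,{\rm Re}\,c_Rc_L^*}{E+2m_t\,{\rm Re}\,c_Rc_L^*}.
\end{equation}

Relative to the unpolarised decay, the decay matrix of $t\to bl^+\nu$ is
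$1+\sig\cdot\ve l$~\cite{JK}. The decay matrix of the whole chain is
therefore
\begin{gather}
 T^\dagger(1+\sig\cdot\ve l)\,T=w\,(1+\sig\cdot\ve v),\nonumber\\
 w=1+\alpha\,\ve n\cdot\ve l,\qquad
 w\ve v=(\alpha+\ve n\cdot\ve l)\,\ve n+\lambda\,\ve l_\perp
        +\mu\,\ve n\times\ve l ,
 \label{eq:wv}
\end{gather}
where $\ve l_\perp$ is the part of $\ve l$ orthogonal to $\ve n$. Since
$(\alpha+\ve n\cdot\ve l)^2+(1-\alpha^2)[1-(\ve n\cdot\ve l)^2]=w^2$, we
have $|\ve v|=1$. The full chain is thus a perfect analyser of the gluino
spin for every stop mixing, even when $\alpha=0$.

The conjugate decay has $(c_R,c_L)\to(c_L^*,c_R^*)$, that is
$h_\pm\to h_\mp^*$. This reverses $\alpha$ and preserves $\lambda$ and
$\mu$. The antitop decay matrix is $1-\sig\cdot\ve l$. By
Eq.~(\ref{eq:wv}), $w$ is unchanged and $\ve v\to-\ve v$, as CPT requires
for a Majorana fermion~\cite{MF}. Events with top charges of sign $q_1$
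and $q_2$ are therefore distributed like the spin-averaged sample, with
the weight
\begin{equation}
 \tfrac14\,w_1w_2\left(1+q_1\ve B_1\!\cdot\ve v_1
 +q_2\ve B_2\!\cdot\ve v_2+q_1q_2X\right),\qquad
 X=\ve v_1\!\cdot C\ve v_2 .
 \label{eq:master}
\end{equation}
The stop is a scalar, so $\Delta m$ does not enter this weight. Averaging
over the top decays replaces $w\to1$ and $w\ve v\to\alpha\ve n$, which
gives back the quark-level correlation of~\cite{KPSZ}.

The weight has a simple distribution. The spin-averaged sample is
invariant under a rigid rotation of either decay. Such a rotation fixes
$w$ and rotates $\ve v$. Hence $z,w_1,w_2,\ve v_1,\ve v_2$ are
independent, and the $\ve v_i$ are isotropic. Any component of an
isotropic unit vector is uniform on $[-1,1]$, so that
\begin{equation}
 w_1=1+\alpha Y_1,\qquad w_2=1+\alpha Y_2,\qquad X=cY_3,\qquad
 c=|C^T\ve v_1|\le1 .
 \label{eq:law}
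\end{equation}
Here the $Y_i$ are uniform on $[-1,1]$, and independent of each other and
of $c$.

We describe the cuts, apart from the same-sign requirement, by the
probability $A\in[0,1]$ that an event is accepted. It may be any function
of the momenta, but is taken to be independent of the charges. We
distinguish two classes:
\begin{itemize}
\item General cuts, with no further condition on $A$. Cuts on $\met$ and
 multivariate selections are of this kind.
\item Factorised cuts, $A=A_1A_2$, where $A_i\in[0,1]$ depends only on $z$
 and on the decay of gluino $i$. Examples are $p_T$ and rapidity cuts on
 each lepton and each $b$-quark.
\end{itemize}
We also define three efficiencies,
\begin{equation}
 \epsilon_0=\av{A}_0,\qquad \epsilon=\av{Aw_1w_2}_0,\qquad
 \eSS=\av{Aw_1w_2(1+X)}_0 .
\end{equation}
By Eq.~(\ref{eq:master}), out of $N$ dilepton events a number $N\epsilon$
pass the cuts, and $S=N\eSS/2$ of these are same-sign. The same-sign
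fraction is $f=\eSS/(2\epsilon)$. The estimate of~\cite{KR2} corresponds
to $S=N\epsilon_0/2$.

\subsection{Bounds on the signal}

For general cuts we find
\begin{equation}
 |\eSS-\epsilon|\le\epsilon(1-\epsilon),\qquad\mbox{that is}\qquad
 \frac{\epsilon}{2}\le f\le1-\frac{\epsilon}{2}.
 \label{eq:general}
\end{equation}
For factorised cuts the allowed range is much narrower:
\begin{equation}
 |\eSS-\epsilon|\le\Psi(\epsilon)=
 \begin{cases}
  \epsilon\,(1-\sqrt\epsilon)^2, & \epsilon\le\epsilon_*,\\[2pt]
  \frac12(5\sqrt5-11)(1-\epsilon), & \epsilon\ge\epsilon_*,
 \end{cases}
 \qquad \epsilon_*=\frac{3-\sqrt5}{2}.
 \label{eq:fact}
\end{equation}
If only the spin-averaged efficiency is known, then for every stop mixing
\begin{equation}
 G(\epsilon_0)\le\eSS\le1-G(1-\epsilon_0),
 \label{eq:sim}
\end{equation}
where $G$ is given in terms of a parameter $t\in[0,\infty]$ by
\begin{equation}
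 \epsilon_0=e^{-t}\left(1+t+\tfrac12t^2\right),\qquad
 G(\epsilon_0)=e^{-2t}\left(1+2t+2t^2\right).
 \label{eq:G}
\end{equation}
Some values are listed in Table~\ref{tab:bounds}. Constant factors, such
as a flat tagging efficiency, should be divided out of $A$ first, since
this tightens the bounds.

\begin{table}
\begin{tabular}{lccccc}\hline
 $\epsilon$ (last row: $\epsilon_0$) & 0.10 & 0.25 & 0.50 & 0.75 & 0.90\\ \hline
 Smallest $f$, general cuts    & 0.050 & 0.125 & 0.250 & 0.375 & 0.450\\
 Smallest $f$, factorised cuts & 0.266 & 0.375 & 0.455 & 0.485 & 0.495\\
 Smallest $\eSS/\epsilon_0$    & 0.016 & 0.062 & 0.20  & 0.44  & 0.69\\ \hline
\end{tabular}
\caption{The lower bounds of Eqs.~(\ref{eq:general})--(\ref{eq:sim}).
They hold for all masses, stop mixings and production mechanisms.
\label{tab:bounds}}
\end{table}

The derivations combine Eq.~(\ref{eq:law}) with the threshold argument of
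Neyman and Pearson~\cite{NP}. To prove Eq.~(\ref{eq:general}), let
$\av{\cdots}$ be the average with the additional weight $w_1w_2$. This is
a probability measure. By independence, it leaves the distribution of $X$
unchanged. With $x_+=\max(x,0)$, we have $AX\le\tau A+(X-\tau)_+$ for any
$\tau\in[-1,1]$. The average of $(cY_3-\tau)_+$ over $Y_3$ is convex and
even in $c$. It is therefore largest at $c=1$, where it equals
$(1-\tau)^2/4$. Choosing $\tau=1-2\epsilon$ gives
\begin{equation}
 \eSS-\epsilon=\av{AX}\le(1-2\epsilon)\,\epsilon+\epsilon^2
 =\epsilon(1-\epsilon).
 \label{eq:lemma}
\end{equation}
The same argument applies to $-X$. Both limits are reached for a spin
singlet, $C=-1$, by the cuts $\pm\ve v_1\cdot\ve v_2>1-2\epsilon$.

To prove Eq.~(\ref{eq:fact}), fix $z$ and put $e_i=\av{A_i}$ and
$\ve m_i=\av{A_i\ve v_i}$. The argument just given, applied to the
component of $\ve v_i$ along $\ve m_i$, shows that
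$|\ve m_i|\le e_i(1-e_i)$. Using $\|C\|\le1$ and
$e_1+e_2\ge2\sqrt{e_1e_2}$, we obtain at this $z$
\begin{equation}
 |\av{AX}|=|\ve m_1\!\cdot C\ve m_2|\le e_1e_2(1-e_1)(1-e_2)
 \le\varphi(e_1e_2),
\end{equation}
with $\varphi(x)=x(1-\sqrt x)^2$. This function is concave for
$x\le9/16$. The ratio $\varphi(x)/(1-x)$ takes its maximum
$(5\sqrt5-11)/2$ at $x=\epsilon_*<9/16$. The linear part of $\Psi$ is thus
tangent to $\varphi$ at $\epsilon_*$, so $\Psi$ is concave and
$\Psi\ge\varphi$. The average of $e_1e_2$ over $z$ is $\epsilon$, and
Jensen's inequality gives Eq.~(\ref{eq:fact}).

For $\epsilon\le\epsilon_*$, equality holds for the singlet if $\ve v_1$
and $\ve v_2$ are restricted to equal or opposite polar caps, each
covering a fraction $\sqrt\epsilon$ of the sphere. For larger $\epsilon$,
it holds if the caps with $\epsilon=\epsilon_*$ are imposed on a suitable
fraction of the $z$ values, and no cut on the rest.

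To prove Eq.~(\ref{eq:sim}), write $\eSS=\av{AW}_0$ with
$W=(1+\alpha Y_1)(1+\alpha Y_2)(1+cY_3)$. For $\tau\ge0$ we have
$AW\ge\tau A-(\tau-W)_+$. The average of $(\tau-W)_+$ over the $Y_i$ is
convex and even in each of the three coefficients separately. It is
therefore largest when all of them equal one. In that case $W=8e^{-s}$,
where $s$ is a sum of three independent exponential variables and has
density $s^2e^{-s}/2$. We take $\tau=8e^{-t}$, with $t$ from
Eq.~(\ref{eq:G}), so that $s>t$ has probability $\epsilon_0$. Then
\begin{equation}
 \eSS\ge\tau\epsilon_0-\int_t^\infty(\tau-8e^{-s})\,\frac{s^2e^{-s}}{2}\,ds
 =4\int_t^\infty s^2e^{-2s}\,ds=G(\epsilon_0).
\end{equation}
The upper bound follows from $A\to1-A$ and $\av W_0=1$. Equality holds for
the singlet, with $|\alpha|=1$ and a threshold cut on $W$. The value
$|\alpha|=1$ is reached for the mixing at which $h_+$ or $h_-$ vanishes.
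The extremal cuts may involve neutrino momenta, so the bounds are optimal
among cuts on the parton momenta.

These results apply directly to Cuts~II of~\cite{KR2}. At parton level,
and neglecting overlaps between the two decays, those cuts factorise
except for $\met>100$~GeV. Let $\epsilon'$ be the efficiency without that
cut, and $\delta=\epsilon'-\epsilon$. Applying Eq.~(\ref{eq:general}) to
the events it removes gives
\begin{equation}
 |\eSS-\epsilon|\le\Psi(\epsilon')+\delta(1-\delta)
\end{equation}
for every $\Delta m$. A soft $\met$ cut therefore keeps the protection of
Eq.~(\ref{eq:fact}), whereas a hard one need not.

The background $B$ is unaffected by all of this, so a significance
$S/\sqrt B$ changes in proportion to $\eSS$. At $\epsilon=0.25$, for
example, the gluino correlations can reduce it to $3/4$ of its
uncorrelated value for factorised cuts, and to $1/4$ for general cuts.
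With the cross sections of~\cite{KR2} and constant efficiency, these
factors correspond to about $35$ and $160$~GeV in a reach of $900$~GeV.

\subsection{Results for QCD production}

We now take LO production with all other squarks decoupled. Let $\beta$,
$\ve k$ and $\theta$ be the velocity, direction and polar angle of
gluino~1 in the partonic centre-of-mass frame, and put
\begin{equation}
 \rho=1-\beta^2,\qquad \zeta=\beta^2\sin^2\theta,\qquad g=1+\zeta/\rho .
\end{equation}
We use the orthonormal basis $(\ve k,\ve r,\ve y)$, in which the beam
direction is $\ve k\cos\theta+\ve r\sin\theta$.

The $q\bar q$ process is $s$-channel gluon exchange. The $gg$ amplitude is
a spin-independent factor times the amplitude for two
photons~\cite{GHL}. In both channels $R$ is therefore the same as for top
pairs~\cite{MP,AN}, namely $\ve B_i=0$ and
\begin{gather}
 C^{q\bar q}=\frac{Q}{2-\zeta},\qquad
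 C^{gg}=\frac{\zeta Q-L}{H},\qquad
 H=\rho(2-\rho)+\zeta(2-\zeta),\nonumber\\
 Q=\begin{pmatrix}
  2-(1+\rho)\sin^2\theta&\sqrt\rho\,\sin2\theta&0\\
  \sqrt\rho\,\sin2\theta&(1+\rho)\sin^2\theta&0\\
  0&0&-\zeta\end{pmatrix},
 \label{eq:C}
\end{gather}
with $L={\rm diag}(\rho(2-\rho),\rho^2,\rho^2)$. At threshold
$C^{gg}=-1$, so the state that saturates our bounds does occur in QCD. As
a check, take $\rho\to0$ and forward quarks, $\ve n_1=-\ve n_2=\ve k$.
Equation~(\ref{eq:master}) then gives $f=(1-\alpha^2)/2$, which is the
high-$p_T$ limit found in~\cite{Berger}.

A four-momentum $(V^0,\ve V)$ in the rest frame of gluino 1 or 2 has, in
the laboratory, the transverse components
\begin{equation}
 \left(\pm\sqrt{g-1}\;V^0+\ve a\cdot\ve V,\ \ \ve y\cdot\ve V\right),\qquad
 \ve a=\frac{\sin\theta}{\sqrt\rho}\,\ve k-\cos\theta\,\ve r ,
 \label{eq:boost}
\end{equation}
with $\ve a^2=g$. We define $K_x=\ve a\cdot C\ve a$ and
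$K_y=\ve y\cdot C\ve y$. They follow from Eq.~(\ref{eq:C}) and
\begin{equation}
 \ve a\cdot Q\ve a=\zeta(2-\rho-\zeta)/\rho,\qquad
 \ve a\cdot L\ve a=\rho^2+(2+\rho)\zeta .
\end{equation}

Our first result concerns the missing energy, with the neutrinos included.
At fixed $\beta$ and $\theta$, and before cuts, same-sign (SS) and
opposite-sign (OS) events differ by
\begin{equation}
 \av{(\met)^2}_{\rm SS}-\av{(\met)^2}_{\rm OS}
 =\tfrac49\,\kappa^2\,(K_x+K_y),
 \label{eq:met}
\end{equation}
where, with $\xi=m_W^2/m_t^2$,
\begin{equation}
 \kappa=\alpha p\left[\frac{3+4\xi-\xi^2}{4(1+2\xi)}
 -\frac{m_{\tilde t_1}^2-m_{\tilde\chi^0_1}^2}{2m_{\tilde t_1}^2}\right]
 +(E+2\lambda m_t)\,\frac{8\xi-1-\xi^2}{12(1+2\xi)} .
 \label{eq:kappa}
\end{equation}

To derive this, let $V_i$ be the total momentum of the $b$, $l$ and $c$ of
decay $i$, so that $\met=|(V_1+V_2)_T|$. The left-hand side of
Eq.~(\ref{eq:met}) is $2\av{w_1w_2X(\met)^2}_0$. As $\av{w\ve v}_0=0$,
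only the cross term $2V_{1T}\cdot V_{2T}$ contributes. Rotational
invariance gives $\av{w\ve vV^0}_0=0$ and
$\av{wv^iV^j}_0=\kappa\,\delta^{ij}/3$, with
$\kappa=\av{w\ve v\cdot\ve V}_0$. Inserting Eq.~(\ref{eq:boost}) gives
Eq.~(\ref{eq:met}).

It remains to compute $\kappa$. The charm quark carries on average a
fraction $(1-m_{\tilde\chi^0_1}^2/m_{\tilde t_1}^2)/2$ of the stop
momentum $-p\,\ve n$, which gives the second term in the bracket. Let
$(J^0,\ve J)$ be the momentum of the $bl$ system in the top frame.
Boosting it along $\ve n$ and using Eq.~(\ref{eq:wv}), we find that it
contributes
\begin{equation}
 \frac{\alpha p}{m_t}\av{J^0}_0
 +\frac{E+2\lambda m_t}{3m_t}\av{\ve l\cdot\ve J}_0 .
\end{equation}
In that frame $x=2E_l/m_t\in[\xi,1]$ has a density proportional to
$x(1-x)$, so
\begin{equation}
 \av x_0=\frac{1+2\xi+3\xi^2}{2(1+2\xi)},\qquad
 \av{1/x}_0=\frac{3}{1+2\xi}.
\end{equation}
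The mass-shell conditions give $E_\nu=m_t(1+\xi-x)/2$, $J^0=m_t-E_\nu$ and
$\ve l\cdot\ve J=\xi m_t/x-E_\nu$. This yields Eq.~(\ref{eq:kappa}).

The sign of the effect can be fixed without parton distributions. We have
\begin{align}
 (K_x+K_y)^{gg}&=-\frac{2\rho^3+\rho(2+\rho)\zeta-2(1-\rho)\zeta^2+\zeta^3}
 {\rho H},\nonumber\\
 (K_x+K_y)^{q\bar q}&=\frac{\zeta(2\beta^2-\zeta)}{\rho(2-\zeta)} .
\end{align}
The numerator in the first line increases with $\rho$ at fixed $\zeta$.
At $\rho=1/4$ it equals $1/32+\zeta(\zeta-3/4)^2>0$. For $\kappa\neq0$,
gluon fusion thus gives a smaller mean $(\met)^2$ in same-sign than in
opposite-sign events, at every angle and for all
$\sqrt{\hat s}\le4m_{\tilde g}$. The $q\bar q$ term has the other sign,
but starts only at order $\beta^4$.

As an example, take a right-handed stop and
$(m_{\tilde g},m_{\tilde t_1},m_{\tilde\chi^0_1})=(2200,600,580)$~GeV.
Then $\kappa\simeq0.67$~TeV. At the $gg$ threshold the difference in
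Eq.~(\ref{eq:met}) is $-(0.64~{\rm TeV})^2$. For comparison, the hardest
$\met$ cut in~\cite{CMSss} is $0.5$~TeV.

Our second result concerns the azimuthal angle $\Delta\phi\in[0,\pi]$
between the leptons. In the limit $m_t/p\to0$, where each lepton follows
its top,
\begin{equation}
 \av{\Delta\phi}_{\rm SS}-\av{\Delta\phi}_{\rm OS}
 =-\pi\alpha^2\,\frac{(3+g)K_x+g(1+3g)K_y}{32\,g^{5/2}} .
 \label{eq:dphi}
\end{equation}
To see this, project both top momenta on a transverse axis at a uniformly
random angle $\psi$ to the production plane. For a given event, the two
projections have equal signs with probability $1-\Delta\phi/\pi$.

Now fix $\psi$, and set $D=g\cos^2\psi+\sin^2\psi$ and
$\ve u=(\ve a\cos\psi+\ve y\sin\psi)/\sqrt D$. By Eq.~(\ref{eq:boost}) the
projections are $p\sqrt D\,(x_1+b)$ and $p\sqrt D\,(x_2-b)$, where
$x_i=\ve u\cdot\ve n_i$ and $1-b^2=1/D$. The $x_i$ have the joint density
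$(1+q_1q_2\alpha^2x_1x_2\,\ve u\cdot C\ve u)/4$ on $[-1,1]^2$. Equal signs
therefore occur with probability
\begin{equation}
 \frac1{2D}+q_1q_2\,\alpha^2\,\frac{\ve u\cdot C\ve u}{8D^2},\qquad
 \ve u\cdot C\ve u=\frac{K_x\cos^2\psi+K_y\sin^2\psi}{D}.
\end{equation}
The averages of $\cos^2\psi/D^3$ and $\sin^2\psi/D^3$ over $\psi$ are
$(3+g)/(8g^{5/2})$ and $(1+3g)/(8g^{3/2})$, and Eq.~(\ref{eq:dphi})
follows.

\begin{table}
\begin{tabular}{lcccccc}\hline
 &\multicolumn{3}{c}{$gg$}&\multicolumn{3}{c}{$q\bar q$}\\
 $\beta^2$ & 0 & 0.25 & 0.5 & 0 & 0.25 & 0.5\\ \hline
 $K_x+K_y$ & $-2$ & $-1.30$ & $-1$ & 0 & 0.05 & 0.33\\
 $(\av{\Delta\phi}_{\rm SS}-\av{\Delta\phi}_{\rm OS})/\alpha^2$
  & 0.79 & 0.32 & 0.14 & 0 & 0.01 & 0.02\\ \hline
\end{tabular}
\caption{The coefficients in Eqs.~(\ref{eq:met}) and (\ref{eq:dphi}) for
central production, $\theta=\pi/2$.\label{tab:qcd}}
\end{table}

At the $gg$ threshold the full distribution is elementary. Averaging
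$\ve n_1\cdot\ve n_2$ over the polar angles gives
$dN/d\Delta\phi\propto1-q_1q_2\,\alpha^2(\pi^2/16)\cos\Delta\phi$. The
cuts $\Delta\phi<\pi/2$ and $\Delta\phi>\pi/2$ each have $\epsilon=1/2$,
and give $f=(1\mp\pi\alpha^2/8)/2$. For a chiral stop these fractions are
$0.30$ and $0.70$. A cut on measured lepton directions alone thus comes
close to the limits $0.25$ and $0.75$ of Eq.~(\ref{eq:general}).

Table~\ref{tab:qcd} shows that the effects are smaller above threshold and
in the $q\bar q$ channel. The values at the LHC are the averages of
Eqs.~(\ref{eq:met}) and (\ref{eq:dphi}) over the production cross section,
which we have not evaluated.

\section{Conclusions}

For on-shell gluinos with tree-level decays, we have determined the range
of same-sign top signals that a set of cuts can leave. It holds for every
gluino mass, stop mixing, stop--neutralino mass difference and production
mechanism. The same-sign fraction lies between $\epsilon/2$ and
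$1-\epsilon/2$, and in a much narrower range if the two decays are cut on
separately. Equation~(\ref{eq:sim}) turns a spin-averaged efficiency into
a guaranteed signal, and the weight in Eq.~(\ref{eq:master}) corrects a
spin-averaged sample exactly.

In gluon fusion up to twice the threshold energy, same-sign events have a
smaller mean squared missing energy than opposite-sign ones. Hence neither
a reach estimate nor a Majorana test based on hard $\met$ cuts should
assume a fraction of one half. Whether cuts adapted to these correlations
also extend the reach in gluino mass depends on the backgrounds, and
remains open.

\end{document}
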